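\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Directed polymers with unbounded jumps]
{Short proofs of the limit theorems for the free energy of
directed polymers with unbounded jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider a directed polymer with stretched exponential jumps in a
Bernoulli environment. Comets, Fukushima, Nakajima and Yoshida proved
that its free energy exists and is jointly continuous up to
$\beta=-\infty$ when the jump exponent is less than the dimension, and
Nakajima removed this restriction. We give a short proof that treats all
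exponents at once. It replaces the environment one time level at a time,
and absorbs the effect of long jumps in a small change of the jump law.
No path counting, control of jump sizes or rate of convergence is needed.
We also recover the high density asymptotics of the free energy from a
first moment bound.
\end{abstract}

\maketitle

\section{Introduction and main results}

A directed polymer is a random walk $((X_n)_{n\ge0},P)$ on $\Z^d$ whose
paths are reweighted by an i.i.d.\ field
$((\eta(j,x))_{j\ge1,\,x\in\Z^d},Q)$. At inverse temperature
$\beta\in\R$, a path of length $n$ gets the factor
$\exp\{\beta H_n^\eta\}$, where $H_n^\eta=\sum_{j=1}^n\eta(j,X_j)$. The
total mass is the partition function
\[
 Z_n^{\eta,\beta}=P[\exp\{\beta H_n^\eta\}],
\]
and its exponential growth rate is the free energy. Here and below,
$P[\cdot]$ and $Q[\cdot]$ stand for expectations.

\subsection{The zero temperature limit}
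Suppose that $\eta$ takes the values $0$ and $1$, and regard the sites
with $\eta=1$ as obstacles. As $\beta\to-\infty$, the partition function
decreases to the probability of avoiding all of them,
\[
 Z_n^{\eta,-\infty}=P(H_n^\eta=0).
\]
The question is whether this limit commutes with $n\to\infty$ on the
exponential scale. Convexity in $\beta$ does not settle it: one has to
exclude that the polymer gains a lot by crossing a few obstacles.
Comets--Fukushima--Nakajima--Yoshida~\cite{CFNY} did so for a family of
walks with unbounded jumps. Our purpose is to give simpler proofs of
their theorems.

\subsection{Setting and results}
Let $d\ge1$ and $\alpha,c_2>0$ be arbitrary, and let $|\cdot|$ be the
$\ell^1$-norm. The walk starts at $0$ and has independent increments with
law
\[
 P(X_{n+1}-X_n=z)=c_1\exp\{-c_2|z|^\alpha\},\qquad z\in\Z^d,
\]
where $c_1$ is the normalizing constant. The environment is Bernoulli
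with $Q(\eta(j,x)=1)=p$. The parameters $(p,\beta)$ range over
\[
 \mathcal D=\bigl([0,1]\times[-\infty,\infty)\bigr)
 \setminus\{(1,-\infty)\}.
\]
The main theorem is the following. It is due to~\cite{CFNY} for
$\alpha<d$, and the continuity for $\alpha\ge d$ is due to
Nakajima~\cite{Nak}.

\begin{theorem}\label{thm:cont}
For every $(p,\beta)\in\mathcal D$, the limit
\[
 \varphi(p,\beta)=\lim_{n\to\infty}\frac1n\log Z_n^{\eta,\beta}
\]
exists $Q$-almost surely and is a finite constant. The function $\varphi$
is jointly continuous on $\mathcal D$.
\end{theorem}

The other two theorems of~\cite{CFNY} concern the excluded point
$(1,-\infty)$. For $p\in(0,1)$, put $s_p=(\log\frac1p)^{1/d}$ and let
\[
 \omega_p=\{(j,s_px):\eta(j,x)=0\}
\]
be the rescaled set of free sites. Let $\omega_1\subset\N\times\R^d$
consist of independent Poisson processes of unit intensity, one on each
$\{j\}\times\R^d$. For $p\in(0,1]$, an \emph{$n$-path in $\omega_p$} is a
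sequence $\pi=(x_0,\dots,x_n)$ with $x_0=0$ and $(j,x_j)\in\omega_p$ for
$1\le j\le n$. Its cost is $T(\pi)=\sum_{j=1}^n|x_j-x_{j-1}|^\alpha$, and
$T_n(\omega_p)$ denotes the least cost of such a path. The time constant
is
\begin{equation}\label{eq:mu}
 \mu_p=\lim_{n\to\infty}\frac1nT_n(\omega_p).
\end{equation}
Our proofs will also show that this limit exists almost surely and is a
finite constant.

\begin{theorem}\label{thm:HD}
We have $\mu_1>0$ and, as $p\uparrow1$,
\[
 \varphi(p,-\infty)=-c_2\mu_ps_p^{-\alpha}+O(1)
 \sim-c_2\mu_1(1-p)^{-\alpha/d}.
\]
\end{theorem}

\begin{theorem}\label{thm:mu}
The time constant $\mu_p$ converges to $\mu_1$ as $p\uparrow1$.
\end{theorem}

\begin{remark}
The statement of Theorem~\ref{thm:HD} in~\cite{CFNY} gives the asymptotic
equivalence. The bounded error term is a by-product of our argument.
\end{remark}

\subsection{Related works}
The proof of Theorem~\ref{thm:cont} in~\cite{CFNY} moves a whole path to
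the nearest free sites, bounds an exponential moment of the cost of this
move, and counts the paths that have the same image. The exponential
moment is the source of the condition $\alpha<d$. Nakajima~\cite{Nak}
instead shows that paths of low energy have no long jumps. From this he
derives a concentration inequality, then a locally uniform rate of
convergence of the free energy, and finally the continuity.
Fukushima--Junk proved continuity at zero temperature for the Brownian
polymer among Poissonian disasters~\cite{FJ1}, again through a rate of
convergence. They also proved it for the nearest neighbor
polymer~\cite{FJ2}, where the limit is given by the growth rate of the
number of open paths constructed in~\cite{GGM}. Our argument relies on
the form of the jump law. It does not cover these two models, nor does it
give the concentration bounds of~\cite{CFNY,Nak}.

Two observations shorten the proof. First, if only one time level is
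modified, then we can average over that level outside the logarithm. The
cost of reaching a free site then needs only a finite mean. Second,
moving an endpoint of a jump by $z$ increases its cost by at most a small
fraction of that cost, plus a multiple of $|z|^\alpha$. The small
fraction amounts to a small change of $c_2$. This change is harmless,
because the free energy is convex in $c_2$ up to normalization.

Several ingredients are borrowed. Moving the path to a nearby free site
is the basic idea of~\cite{CFNY}. Exchanging independent variables one by
one is Lindeberg's method; see~\cite{Cha}. Modifying a single time level
is the usual route to concentration for polymers~\cite{CSY,Nak,FJ1}.
Jensen's inequality over spatial shifts of the environment was used by
Junk~\cite{Jun} to compare polymers with different jump laws. The
arguments in the Appendix are standard; compare~\cite{CSY,Var}.

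Theorem~\ref{thm:HD} is proved in~\cite{CFNY} by a lower tail estimate
for $T_n(\omega_1)$ and a coarse graining modeled on
Mountford~\cite{Mou}. We replace both by the annealed bound. For
Theorem~\ref{thm:mu} we keep the coupling argument of~\cite{CFNY}, which
is already short.

\subsection{Organization of the paper}
Theorems~\ref{thm:cont}, \ref{thm:mu} and~\ref{thm:HD} are proved in
Sections~\ref{sec:cont}, \ref{sec:FPP} and~\ref{sec:HD}, in this order.
The Appendix contains the routine consequences of superadditivity. No
result of the papers cited above is used in the proofs.

\section{Proof of Theorem~\ref{thm:cont}}\label{sec:cont}

To treat $p$ and $\beta$ together, we allow general site weights. Let
$U(j,x)$, for $j\ge1$ and $x\in\Z^d$, be independent and uniform on
$(0,1)$ under $Q$. We refer to $U(j,\cdot)$ as \emph{level $j$}. A
\emph{weight} is a field $\xi(j,x)=h(U(j,x))$, where $h\ge0$ is a bounded
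Borel function that is not almost everywhere zero. For two weights, put
$\|\xi-\xi'\|=Q[|\xi(1,0)-\xi'(1,0)|]$. For $c>0$, define
$A(c)=\sum_{z\in\Z^d}e^{-c|z|^\alpha}$ and, with $x_0=0$,
\[
 W_n(c,\xi)=\sum_{x_1,\dots,x_n\in\Z^d}\ \prod_{j=1}^n
 e^{-c|x_j-x_{j-1}|^\alpha}\xi(j,x_j).
\]
The following standard facts are proved in the Appendix.

\begin{lemma}\label{lem:std}
Let $c>0$ and let $\xi$ be a weight.
\begin{enumerate}
\item[(i)] We have $\log W_n(c,\xi)\in L^2(Q)$. The limit
\[
 F(c,\xi)=\lim_{n\to\infty}\frac1nQ[\log W_n(c,\xi)]
\]
exists in $\R$, is continuous in $c$, and is at most
$\log(A(c)Q[\xi(1,0)])$.
\item[(ii)] Almost surely, $\liminf_n\frac1n\log W_n(c,\xi)\ge F(c,\xi)$.
\item[(iii)] If $\xi$ is bounded below by a positive constant, then
$\frac1n\log W_n(c,\xi)$ converges almost surely to $F(c,\xi)$.
\end{enumerate}
\end{lemma}

The theorem rests on a single comparison inequality.

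\begin{proposition}\label{prop:key}
For $c>0$ and $\lambda>1$, there is $K>0$ such that for all weights
$\xi,\xi'$ and all $t>0$,
\begin{equation}\label{eq:key}
 F(\lambda^2c,\xi)-F(c,\xi')\le\frac{A(1)}{t}\|\xi-\xi'\|
 +Q\Bigl[\log\Bigl(1+\frac{t}{W_1(K,\xi')}\Bigr)\Bigr].
\end{equation}
\end{proposition}

We deduce the theorem first and prove the proposition afterwards.

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
Let $\zeta,\xi,\xi_1,\xi_2,\dots$ be weights such that $\xi\ge\zeta$ and
$\xi_i\ge\zeta$ for all $i$. We claim that
\begin{equation}\label{eq:claim}
 \|\xi_i-\xi\|\to0\quad\text{implies}\quad F(c,\xi_i)\to F(c,\xi).
\end{equation}
For $\xi'\ge\zeta$, the last term of~\eqref{eq:key} is at most
$Q[\log(1+t/W_1(K,\zeta))]$. Since $\log W_1(K,\zeta)$ is integrable,
this tends to $0$ as $t\downarrow0$ by dominated convergence. Apply
\eqref{eq:key} to the triples $(c,\xi,\xi_i)$ and
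$(\lambda^{-2}c,\xi_i,\xi)$. Letting $i\to\infty$ and then
$t\downarrow0$, we obtain
\[
 F(\lambda^2c,\xi)\le\liminf_{i\to\infty}F(c,\xi_i)
 \le\limsup_{i\to\infty}F(c,\xi_i)\le F(\lambda^{-2}c,\xi).
\]
As $F(\cdot,\xi)$ is continuous, letting $\lambda\downarrow1$
proves~\eqref{eq:claim}.

For any weight $\xi$, Lemma~\ref{lem:std}(iii) and~\eqref{eq:claim} now
give
\[
 \limsup_{n\to\infty}\frac1n\log W_n(c,\xi)
 \le\lim_{i\to\infty}F(c,\xi+1/i)=F(c,\xi)\quad\text{a.s.}
\]
Together with Lemma~\ref{lem:std}(ii), this shows that
\begin{equation}\label{eq:as}
 \lim_{n\to\infty}\frac1n\log W_n(c,\xi)=F(c,\xi)\quad\text{a.s.}
\end{equation}

Finally, realize the environment as $\eta=1_{\{U<p\}}$ and set
$\xi_{p,\beta}=1+(e^\beta-1)\eta$, where $e^{-\infty}=0$. For
$(p,\beta)\in\mathcal D$ this is a weight, and
$Z_n^{\eta,\beta}=c_1^nW_n(c_2,\xi_{p,\beta})$. By~\eqref{eq:as}, the
free energy exists and equals
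\begin{equation}\label{eq:phi}
 \varphi(p,\beta)=\log c_1+F(c_2,\xi_{p,\beta}).
\end{equation}
Moreover,
\[
 \|\xi_{p',\beta'}-\xi_{p,\beta}\|
 \le|e^{\beta'}-e^\beta|+|e^\beta-1|\,|p'-p|.
\]
For $(p',\beta')$ near $(p,\beta)$, the weights $\xi_{p',\beta'}$ have a
common lower bound $\zeta$: a positive constant if $\beta>-\infty$, and
$1_{\{U\ge(1+p)/2\}}$ if $\beta=-\infty$, in which case $p<1$. Thus
\eqref{eq:claim} shows that $\varphi$ is continuous at $(p,\beta)$.
\end{proof}

To prove Proposition~\ref{prop:key}, we first estimate the effect of
changing one level. Denote the right-hand side of~\eqref{eq:key} by
$\mathcal E(K)$.

\begin{lemma}\label{lem:level}
Let $L>0$, and let $w,w':\Z^d\to[0,\infty)$ be deterministic, summable
and not identically zero. Assume that
\begin{equation}\label{eq:shift}
 w'(x+z)\ge e^{-L|z|^\alpha}w(x)\qquad\text{for all }x,z\in\Z^d.
\end{equation}
Then for each $k\ge1$, the sums $S=\sum_xw(x)\xi(k,x)$ and
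$S'=\sum_xw'(x)\xi'(k,x)$ satisfy
$Q[\log^+(S/S')]\le\mathcal E(L+1)$.
\end{lemma}

\begin{proof}
Dividing $w$ and $w'$ by the same constant, we may assume that
$\sum_xw(x)=1$. The case $z=0$ of~\eqref{eq:shift} gives
\[
 S\le S'+\Delta,\qquad\text{where }
 \Delta=\sum_xw(x)|\xi(k,x)-\xi'(k,x)|.
\]
For general $z$, it gives
$S'\ge e^{-L|z|^\alpha}\sum_xw(x)\xi'(k,x+z)$. Multiply this by
$e^{-|z|^\alpha}$ and sum over $z$ to get
\[
 A(1)S'\ge\sum_xw(x)G(x),\qquad\text{where }
 G(x)=\sum_ze^{-(L+1)|z|^\alpha}\xi'(k,x+z).
\]
Each $G(x)$ has the law of $W_1(L+1,\xi')$, and in particular is almost
surely positive. We now use the inequality $\log(1+ab)\le a+\log(1+b)$
for $a,b\ge0$, followed by Jensen's inequality for the decreasing convex
function $s\mapsto\log(1+t/s)$:
\begin{align*}
 \log^+\frac S{S'}\le\log\Bigl(1+\frac\Delta{S'}\Bigr)
 &\le\frac{A(1)\Delta}{t}+\log\Bigl(1+\frac t{A(1)S'}\Bigr)\\
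 &\le\frac{A(1)\Delta}{t}+\sum_xw(x)\log\Bigl(1+\frac t{G(x)}\Bigr).
\end{align*}
The last expression has expectation $\mathcal E(L+1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
There is a constant $C_\lambda$ such that
\begin{equation}\label{eq:elem}
 |u+z|^\alpha\le\lambda|u|^\alpha+C_\lambda|z|^\alpha
 \qquad\text{for all }u,z\in\R^d.
\end{equation}
Indeed, let $\rho=\lambda^{1/\alpha}-1$. If $|z|\le\rho|u|$, then
$|u+z|^\alpha\le\lambda|u|^\alpha$, and otherwise
$|u+z|\le(1+1/\rho)|z|$.

Fix $n$. For $0\le k\le n$, we use $\xi'$ on the first $k$ levels and
$\xi$ on the others:
\[
 V_k=\sum_{x_1,\dots,x_n}\ \prod_{j=1}^ne^{-a_{j,k}|x_j-x_{j-1}|^\alpha}
 \prod_{j=1}^k\xi'(j,x_j)\prod_{j=k+1}^n\xi(j,x_j),
\]
where
\[
 a_{j,k}=\begin{cases}
 c,&j\le k,\\ \lambda c,&j=k+1,\\ \lambda^2c,&j\ge k+2.
 \end{cases}
\]
These sums are almost surely positive and finite. Since
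$V_0\ge W_n(\lambda^2c,\xi)$ and $V_n=W_n(c,\xi')$, we have
\begin{equation}\label{eq:tele}
 \log W_n(\lambda^2c,\xi)-\log W_n(c,\xi')
 \le\sum_{k=1}^n\log^+\frac{V_{k-1}}{V_k}.
\end{equation}

Fix $k\in\{1,\dots,n\}$. Summing first over all $x_j$ with $j\ne k$, we
write
\[
 V_{k-1}=\sum_xw(x)\xi(k,x),\qquad V_k=\sum_xw'(x)\xi'(k,x).
\]
The functions $w$ and $w'$ are summable, almost surely positive, and
determined by the levels other than $k$. Compare the terms of $w'(x+z)$
and $w(x)$ that belong to the same $(x_j)_{j\ne k}$. They differ only in
the factors for jumps $k$ and $k+1$, and by~\eqref{eq:elem},
\begin{align*}
 c|x+z-x_{k-1}|^\alpha
 &\le\lambda c|x-x_{k-1}|^\alpha+cC_\lambda|z|^\alpha,\\
 \lambda c|x_{k+1}-x-z|^\alpha
 &\le\lambda^2c|x_{k+1}-x|^\alpha+\lambda cC_\lambda|z|^\alpha.
\end{align*}
(The second line is not needed when $k=n$.) Hence~\eqref{eq:shift} holds
with $L=(1+\lambda)cC_\lambda$. By Lemma~\ref{lem:level}, applied
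conditionally on the levels other than $k$, each summand
in~\eqref{eq:tele} has expectation at most $\mathcal E(L+1)$. Dividing by
$n$ and letting $n\to\infty$ gives~\eqref{eq:key} with $K=L+1$.
\end{proof}

\section{The directed first passage percolation}\label{sec:FPP}

We first compare the time constant with a free energy, and then prove
Theorem~\ref{thm:mu}. For $p\in(0,1)$ and $b>0$, we have
$W_n(bs_p^\alpha,1-\eta)=\sum_\pi e^{-bT(\pi)}$, where $\pi$ runs over
the $n$-paths in $\omega_p$. So by~\eqref{eq:as},
\[
 \Phi_p(b):=F(bs_p^\alpha,1-\eta)
 =\lim_{n\to\infty}\frac1n\log\sum_\pi e^{-bT(\pi)}\quad\text{a.s.}
\]

\begin{proposition}\label{prop:sandwich}
For $p\in(0,1)$, the limit~\eqref{eq:mu} exists almost surely and is a
finite constant. For every $b>1$,
\begin{equation}\label{eq:sandwich}
 0\le\Phi_p(b)+b\mu_p\le\Phi_p(1)+\mu_p.
\end{equation}
\end{proposition}

\begin{proof}
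Since $T_n(\omega_p)$ is the least value of $T(\pi)$,
\[
 e^{-bT_n(\omega_p)}\le\sum_\pi e^{-bT(\pi)}
 \le e^{-(b-1)T_n(\omega_p)}\sum_\pi e^{-T(\pi)}.
\]
Let $\mu^-\le\mu^+$ be the lower and upper limits of $T_n(\omega_p)/n$.
For each $b>1$, it follows that almost surely
\begin{equation}\label{eq:pm}
 -b\mu^-\le\Phi_p(b)\le\Phi_p(1)-(b-1)\mu^+.
\end{equation}
In particular $\mu^+<\infty$. Dividing by $b$ and letting $b\to\infty$
through the integers, we get
$\mu^+\le\liminf_b(-\Phi_p(b)/b)\le\mu^-$ almost surely. Thus $\mu^-$ and
$\mu^+$ equal the same constant, and~\eqref{eq:pm}
becomes~\eqref{eq:sandwich}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mu}]
Following~\cite{CFNY}, we construct $\eta$ from $\omega_1$ by declaring
$(j,x)$ an obstacle when the cell $\{j\}\times s_p(x+[0,1)^d)$ contains
no point of $\omega_1$. These events are independent and have probability
$e^{-s_p^d}=p$. Every point of either of the sets $\omega_p,\omega_1$ is
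then within distance $ds_p$ of a point of the other with the same time
coordinate. So a path in one set can be turned into a path in the other
by changing each jump by a vector of norm at most $2ds_p$.
By~\eqref{eq:elem}, for every $\lambda>1$,
\begin{align*}
 T_n(\omega_1)&\le\lambda T_n(\omega_p)+C_\lambda(2ds_p)^\alpha n,\\
 T_n(\omega_p)&\le\lambda T_n(\omega_1)+C_\lambda(2ds_p)^\alpha n.
\end{align*}
The first inequality shows that $\limsup_nT_n(\omega_1)/n<\infty$ almost
surely. Now take any sequence $p_i\uparrow1$ in $(0,1)$. Divide by $n$,
and let $n\to\infty$, then $i\to\infty$, then $\lambda\downarrow1$.
Almost surely,
\[
 \limsup_{n\to\infty}\frac{T_n(\omega_1)}n\le\liminf_{i\to\infty}\mu_{p_i}
 \le\limsup_{i\to\infty}\mu_{p_i}
 \le\liminf_{n\to\infty}\frac{T_n(\omega_1)}n.
\]
Hence $\mu_1$ exists, is a finite constant, and equals $\lim_i\mu_{p_i}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:HD}}\label{sec:HD}

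\begin{proof}[Proof of Theorem~\ref{thm:HD}]
Since $1-p\le s_p^d$, the upper bound in Lemma~\ref{lem:std}(i) gives
\[
 \Phi_p(b)\le\log\Bigl(s_p^d\sum_{z\in\Z^d}e^{-b|s_pz|^\alpha}\Bigr).
\]
The argument of the logarithm is a Riemann sum. With
$I=\int_{\R^d}e^{-|x|^\alpha}\,\mathrm dx$, we obtain for each fixed
$b>0$ that
\begin{equation}\label{eq:ann}
 \limsup_{p\uparrow1}\Phi_p(b)\le\log(Ib^{-d/\alpha}).
\end{equation}
By the first inequality in~\eqref{eq:sandwich} and Theorem~\ref{thm:mu},
this implies $b\mu_1\ge\log(b^{d/\alpha}/I)$ for all $b>1$. Taking $b$
large shows that $\mu_1>0$.

Next we apply~\eqref{eq:sandwich} with $b=c_2s_p^{-\alpha}$, which
exceeds $1$ when $p$ is close to $1$. By~\eqref{eq:phi}, the result reads
\[
 0\le\varphi(p,-\infty)-\log c_1+c_2\mu_ps_p^{-\alpha}
 \le\Phi_p(1)+\mu_p.
\]
By~\eqref{eq:ann} and Theorem~\ref{thm:mu}, the upper limit of the
right-hand side as $p\uparrow1$ is at most $\log I+\mu_1$. Therefore
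$\varphi(p,-\infty)=-c_2\mu_ps_p^{-\alpha}+O(1)$. The asymptotic
equivalence follows because $\mu_p\to\mu_1>0$ and $s_p^d\sim1-p$.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:std}]
Write $W_n=W_n(c,\xi)$, $W_0=1$ and $\ell_n=\log W_n$. Let $M$ be a
constant with $\xi<M$, and let $\mathcal F_n$ be the $\sigma$-field
generated by the first $n$ levels.

(i) Choose $a>0$ with $Q(\xi(1,0)\ge a)>0$, and let $e_1$ be the first
coordinate vector. Set $\tau_0=0$ and
$\tau_j=\min\{i\ge0:\xi(j,ie_1)\ge a\}$ for $j\ge1$. Keeping only the
path $x_j=\tau_je_1$ for the lower bound, we get
\[
 n\log a-c\sum_{j=1}^n|\tau_j-\tau_{j-1}|^\alpha
 \le\ell_n\le n\log(MA(c)).
\]
The $\tau_j$ are geometric, so $\ell_n\in L^2(Q)$.

Fix $m\ge1$. Let $\nu_n(x)$ be the fraction of $W_n$ contributed by paths
with $x_n=x$, and let $\theta_{n,x}$ be the time-space shift of the field
$U$. Then $W_{n+m}=W_n\sum_x\nu_n(x)\,W_m\circ\theta_{n,x}$, and Jensen's
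inequality gives
\[
 \ell_{n+m}-\ell_n\ge Y_n:=\sum_x\nu_n(x)\,\ell_m\circ\theta_{n,x}.
\]
The probability $\nu_n$ is $\mathcal F_n$-measurable, while each
$\ell_m\circ\theta_{n,x}$ is a copy of $\ell_m$ independent of
$\mathcal F_n$. Hence
\[
 Q[Y_n\mid\mathcal F_n]=Q[\ell_m],\qquad Q[Y_n^2]\le Q[\ell_m^2].
\]
In particular $Q[\ell_n]$ is superadditive, so $Q[\ell_n]/n$ converges to
$F(c,\xi)=\sup_mQ[\ell_m]/m>-\infty$. The upper bound on $F$ follows from
\[
 Q[\ell_n]\le\log Q[W_n]=n\log(A(c)Q[\xi(1,0)]).
\]
By H\"older's inequality, $\ell_n$ is convex in $c$. So $F(\cdot,\xi)$ is
finite and convex on $(0,\infty)$, and therefore continuous.

(ii) Fix $m\ge1$ and $0\le r<m$. Since $Y_n$ is
$\mathcal F_{n+m}$-measurable, the variables $Y_{r+im}-Q[\ell_m]$,
$i\ge0$, are martingale differences bounded in $L^2$. Their averages tend
to $0$ almost surely, by the $L^2$ martingale convergence theorem and
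Kronecker's lemma. Now $\ell_{r+km}\ge\ell_r+\sum_{i<k}Y_{r+im}$ for each
$r$, so $\liminf_n\ell_n/n\ge Q[\ell_m]/m$ almost surely. It remains to
let $m\to\infty$.

(iii) If $\xi\ge a>0$, then changing one level changes $\ell_n$ by at
most $B=\log(M/a)$. The levels are independent, so the martingale
$(Q[\ell_n\mid\mathcal F_k])_{0\le k\le n}$ has increments bounded by
$B$. The Azuma--Hoeffding inequality yields
\[
 Q\bigl(|\ell_n-Q[\ell_n]|\ge\epsilon n\bigr)
 \le2\exp\{-\epsilon^2n/(2B^2)\}
\]
for every $\epsilon>0$, and the Borel--Cantelli lemma completes the
proof.
\end{proof}

\end{document}
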